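\documentclass[prd,aps,eqsecnum,onecolumn]{revtex4-1}
\usepackage{hyperref,amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Nonperturbative decoupling of inhomogeneous axions from turbulent primordial magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the mutual influence of axions and primordial magnetic fields (PMFs) in the radiation era. The axion field can be inhomogeneous, the plasma can be turbulent and relativistic, and the backreaction is kept to all orders in the coupling $g$. For a harmonic potential and a limited excursion of the axion field, the square root of the number density in any axion mode changes by at most $CgW_i/(2\sqrt{m\sigma_iH_i})$. Here $m$ is the axion mass, and $W_i$, $\sigma_i$ and $H_i$ are the initial free energy density of the fields and the plasma, the conductivity and the Hubble rate. The explicit factor $C$ differs from unity by less than $10^{-9}$ for the QCD axion dark matter. Nothing is assumed about the spectrum or the helicity of the PMF. We also bound the total axion abundance, the magnetic energy and the change of the magnetic helicity. Before the oscillations begin, a PMF can shift the mean axion field by at most $CgW_i/\sqrt{\sigma_iH_i^3}$. A family of exact solutions reaches more than 94\% of this limit.
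\end{abstract}

\maketitle

\section{Introduction}

The Peccei-Quinn explanation of the CP invariance of strong interactions predicts a light pseudoscalar particle, the axion~\cite{PQ}. Its coherent oscillations can make up the cold dark matter (CDM)~\cite{misal}. The usual calculation of their abundance ignores electromagnetic fields. However, the hot universe may have contained primordial magnetic fields (PMFs). A field of $10^{-9}\,$G today corresponds to about $10^{14}\,$G at the QCD epoch. Since axions couple to $\mathbf{E}\cdot\mathbf{B}$, one should find out whether such a field can create or destroy the CDM, and whether the CDM can amplify the field.

Ahonen, Enqvist and Raffelt~\cite{AER} showed that a uniform field damps axions at the small rate $g^2B^2/\sigma$, where $g\equiv g_{a\gamma}>0$ is the axion-photon coupling and $\sigma$ is the conductivity. Nonuniform PMFs were treated in Refs.~\cite{CG05,LV}. Dvornikov and Semikoz~\cite{DS} solved numerically the coupled equations for the axion zero mode and the PMF spectra in the expanding universe. For a Kolmogorov seed spectrum, they found that the two fields evolve almost independently. In these calculations the axion is homogeneous and the plasma is at rest. Turbulence was left open in Ref.~\cite{LV}, and the nonzero axion modes were left open in Ref.~\cite{DS}.

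The nonzero modes were later included in a mean field approximation~\cite{D22} and numerically~\cite{AM}. Axion magnetohydrodynamics (MHD) was developed in Refs.~\cite{HN,Ter}, and it was recently simulated with a moving plasma~\cite{IB,HZB}. The QCD epoch simulations of Ref.~\cite{HZB} have $\sigma/H\lesssim10^{6}$, where $H$ is the Hubble rate, whereas the physical ratio is about $10^{21}$. The extrapolation is delicate, because a turbulent cascade produces thin current sheets, in which $\mathbf{E}\cdot\mathbf{B}$ far exceeds its initial value. Moreover, the decoupling cannot be universal: sufficiently strong helical fields do change the axion abundance~\cite{CG06,KJ,CD}. We know of no earlier criterion that covers arbitrary flows, spectra and axion inhomogeneities.

In this paper we derive such a criterion. We start from the observation of Berger~\cite{Berger} that, in ordinary MHD, the Ohmic heating limits the mean value of $\mathbf{E}\cdot\mathbf{B}$. This alone is insufficient here. The axion is itself a source of heating, and the work done by its inhomogeneous part is cubic in the fields, so that their mean energies do not control it. We cancel this work by combining the free energy of the plasma with an Ermakov-Lewis invariant~\cite{Lewis} of the difference between the true and the free axion fields. Comparing two solutions through the energy of their difference is the standard relative energy method~\cite{Dafermos}.

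The plan of the paper is the following. Section~\ref{sec:model} contains the equations, the definition of the axion number and the initial conditions. The bounds are stated and evaluated in Sec.~\ref{sec:res}, and their scope is considered in Sec.~\ref{sec:disc}. The proofs are collected in Appendices~\ref{app:W}--\ref{app:opt}.

\section{Inhomogeneous axions in a turbulent plasma with PMFs\label{sec:model}}

We take the radiation dominated metric $\dd s^2=a^2(\dd\eta^2-\dd\mathbf{x}^2)$ with $a=H_i\eta$. The subscript $i$ refers to the initial moment $\eta_i=1/H_i$, at which $a=1$, and a prime denotes $\partial/\partial\eta$. The fields $\mathbf{E}$ and $\mathbf{B}$ are the physical ones multiplied by $a^2$, and the current $\mathbf{J}$ is multiplied by $a^3$. The field equations are~\cite{LV,D22}
\begin{gather}
\varphi''+\frac{2}{\eta}\varphi'-\nabla^2\varphi+m^2a^2\varphi=\frac{gP}{a^2},
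\qquad P\equiv\mathbf{E}\cdot\mathbf{B},\label{KG}\\
\mathbf{B}'=-\nabla\times\mathbf{E},\qquad
\mathbf{E}'=\nabla\times\mathbf{B}-\mathbf{J}-g\varphi'\mathbf{B}-g\nabla\varphi\times\mathbf{E},\label{Max}
\end{gather}
with $\mathbf{B}=\nabla\times\mathbf{A}$. We consider smooth solutions on an arbitrary interval $[\eta_i,\eta_f]$ in a periodic box, and write $\av{\dots}$ for the volume average. The size of the box does not enter the bounds. The helicity density $h=\av{\mathbf{A}\cdot\mathbf{B}}$ obeys $h'=-2\av{P}$.

We need only one property of the plasma. There is a comoving free energy density $W(\eta)$ such that
\begin{equation}\label{balance}
W\geq\frac{\av{\mathbf{B}^2}}{2},\qquad
W'+D\leq-g\av{\varphi'P},\qquad D\equiv\sigma_i\av{E_\parallel^2}.
\end{equation}
Here $E_\parallel=P/|\mathbf{B}|$, with $E_\parallel=0$ where $\mathbf{B}=0$. The comoving background conductivity $a\sigma=\sigma_i$ is constant since $\sigma\propto T$. The quantity $W$ consists of the electromagnetic energy, the energy of the bulk motion and the free energy of temperature perturbations.

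In Appendix~\ref{app:W} we derive Eq.~\eqref{balance} for a compressible relativistic plasma, and also for a viscous incompressible one with the Hall and chiral magnetic effects. The zero mode system of Ref.~\cite{DS} obeys it too. In that system $P$ is replaced by $\av{P}$ in Eq.~\eqref{KG}, which does not affect any proof below.

\subsection{Axion number density}

To count axions at any ratio $m/H$ we use exact mode functions. Put $\mu=mH_i>0$. The Fourier components $\chi_\mathbf{k}=\av{a\varphi e^{-\mathrm{i}\mathbf{kx}}}$ obey
\begin{equation}\label{chi}
\chi_\mathbf{k}''+(k^2+\mu^2\eta^2)\chi_\mathbf{k}=gP_\mathbf{k}/a .
\end{equation}
The free solutions that have positive frequency at late times are (see Appendix~\ref{app:R})
\begin{equation}\label{modes}
f_k=\sqrt{\frac{R_k}{2}}\exp\left(-\mathrm{i}\int_{\eta_i}^\eta\frac{\dd\tilde\eta}{R_k}\right),\qquad
R_k(\eta)=\frac{1}{\sqrt{\pi\mu}}\int_0^\infty\frac{\dd z}{\sqrt{z+z^3}}
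\exp\left(-\mu\eta^2z-\frac{k^2}{\mu}\arctan z\right).
\end{equation}
We write $R\equiv R_{k=0}$. The amplitudes and the comoving number density are
\begin{equation}\label{N}
c_\mathbf{k}=\mathrm{i}\left(f_k^*\chi_\mathbf{k}'-f_k^{*\prime}\chi_\mathbf{k}\right),\qquad
N=\sum_\mathbf{k}|c_\mathbf{k}|^2 .
\end{equation}
They are exactly conserved at $g=0$. For nonrelativistic axions with $m\gg H$, one has $R\simeq1/(am)$, and the axion energy density is $mN/a^3$. Thus $N$ determines the relic abundance.

\subsection{Initial conditions}

The initial electromagnetic field and the initial flow are arbitrary. They enter only through the number $W_i=W(\eta_i)$.

The initial axion field is also arbitrary. Let $\varphi_\mathrm{free}$ be the solution of Eq.~\eqref{KG} with $g=0$ and the same initial data. Then $a\varphi_\mathrm{free}=Z+Z^*$, where $Z=\sum_\mathbf{k}c_\mathbf{k}(\eta_i)f_ke^{\mathrm{i}\mathbf{kx}}$. We describe its inhomogeneity by a constant $K$ such that
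\begin{equation}\label{K}
|Z(\eta,\mathbf{x})|^2\leq K^2R(\eta)N_i/2 .
\end{equation}
For the zero mode $K=1$. In general one can take for $K$ the largest ratio of the peak value of $|Z|$ to its rms value, since $R_k\leq R$.

The response of the axion to the PMF is $\psi=\varphi-\varphi_\mathrm{free}$. Let $\psi_*$ be an upper bound on $|\psi|$, and define
\begin{equation}\label{eps}
\nu(\eta)=g\max_\mathbf{x}|\varphi_\mathrm{free}'|+\frac{3g\psi_*}{2\eta},\qquad
\epsilon^2=\int_{\eta_i}^{\eta_f}\frac{\nu^2}{\sigma_i}\dd\eta,\qquad
C=(1+\epsilon)e^{(\epsilon+\epsilon^2)/2}.
\end{equation}
Only $\psi_*$ here refers to the interacting solution. It contributes at most $\frac32g\psi_*\sqrt{H_i/\sigma_i}$ to $\epsilon$, which is small at the QCD epoch unless $g\psi_*\gtrsim10^{10}$. The harmonic potential already presupposes that $|\varphi|$ and $|\varphi_\mathrm{free}|$ are below $\pi f_a$, where $f_a$ is the Peccei-Quinn scale. For $g=\alpha_\mathrm{em}/2\pi f_a$ we may therefore take $g\psi_*=\alpha_\mathrm{em}$ whenever Eq.~\eqref{KG} applies.

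\section{Results\label{sec:res}}

The statements below hold for every solution of Eqs.~\eqref{KG}--\eqref{balance} and for all $\eta\in[\eta_i,\eta_f]$. They are proved in Appendix~\ref{app:proof}. We use the notation
\begin{equation}\label{Y}
\delta c_\mathbf{k}=c_\mathbf{k}(\eta)-c_\mathbf{k}(\eta_i),\qquad
N_\psi=\sum_\mathbf{k}|\delta c_\mathbf{k}|^2,\qquad
Y^2(\eta)=\int_\eta^\infty\frac{R\,\dd\tilde\eta}{2\sigma_ia^2}.
\end{equation}

\begin{theorem}\label{T1}
For $m>0$ and every wave vector $\mathbf{k}$,
\begin{equation}\label{main}
|\delta c_\mathbf{k}|\leq\Delta\equiv CgW_iY(\eta_i)\leq\frac{CgW_i}{2\sqrt{m\sigma_iH_i}} .
\end{equation}
The total axion number obeys
\begin{equation}\label{surv}
|N-N_i-N_\psi|\leq2K\Delta\sqrt{N_i},\qquad\text{and hence}\qquad N\geq N_i-2K\Delta\sqrt{N_i}.
\end{equation}
The free energy and the magnetic helicity obey
\begin{gather}
\frac{1}{R(\eta_i)}\left[R(\eta)W(\eta)+\int_{\eta_i}^\eta|R'|W\dd\tilde\eta\right]\leq CW_i,\label{Wmean}\\
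|h(\eta)-h(\eta_i)|\leq2CaW_i\sqrt{(\eta-\eta_i)/\sigma_i}.\label{hel}
\end{gather}
\end{theorem}

This theorem requires no information on the local values of the magnetic field, the current, the velocity or the derivatives of $\psi$. Equation~\eqref{surv} shows that the axions present initially survive when $K\Delta\ll\sqrt{N_i}$. The left hand side of Eq.~\eqref{Wmean} is a time average of $W$ with a positive weight of unit total mass. It implies $W\leq CaW_i$, so that no exponential dynamo can be fed by the axion when $\epsilon\lesssim1$.

To limit the sum over all modes from above, we add a bound on the peak magnetic field.

\begin{theorem}\label{T2}
Let $m>0$ and $|\mathbf{B}|\leq B_*$, and put $\beta=g^2B_*^2/(\sigma_iH_i)$. Then
\begin{equation}\label{twosided}
\left|\frac{N}{N_i}-1\right|\leq\frac{CKgW_i}{\sqrt{mN_i\sigma_iH_i}}+\frac{C\beta W_i}{2mN_i},
\qquad
W\leq e^{\epsilon^2}\left(1+C\beta^2\ln a\right)W_i .
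\end{equation}
\end{theorem}

The parameter $\beta$ is the damping rate of Ref.~\cite{AER} in Hubble units, evaluated at the peak field. We shall see that it is small even if the local magnetic energy reaches that of the radiation.

Long before the oscillations begin, the potential is negligible, and the relevant quantities are the mean axion field and its velocity.

\begin{theorem}\label{T3}
For $m=0$,
\begin{equation}\label{shift}
|\av{\psi}|\leq\frac{CgW_i}{\sqrt{\sigma_iH_i^3}},\qquad
\frac{1}{H}\left|\frac{\dd\av{\psi}}{\dd t}\right|\leq\frac{CgW_i}{a^4\sqrt{\sigma H^3}},
\end{equation}
where $t$ is the cosmic time, and $\sigma$ and $H$ are the current physical values. In the zero mode approximation with $\varphi'(\eta_i)=0$, one can put $C=1$ for any excursion of the field.
\end{theorem}

The bound $\Delta$ and the first bound in Eq.~\eqref{shift} are nearly optimal. In Appendix~\ref{app:opt} we construct solutions of the full system with a force free PMF of wave number $k\simeq\sqrt{\sigma_iH_i/8}$. For a weak field and $m\ll H_i\ll\sigma_i$, they approach the fraction
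\begin{equation}\label{sharp}
2^{-1/2}e^{1/4}E_1(1/4)=0.948\ldots
\end{equation}
of both bounds, where $E_1$ is the exponential integral. Thus neither bound can be lowered by a universal factor of $0.94$. In particular, the worst case scales as $\sigma^{-1/2}$, although a fixed smooth spectrum gives a source proportional to $\sigma^{-1}$.

The assumptions can be traded against each other as follows.

\begin{theorem}\label{T4}
(i) If the term with $\psi_*$ is omitted in Eq.~\eqref{eps}, then Eq.~\eqref{surv} and the bound $|\delta c_\mathbf{k}|\leq\Delta$ hold with $\Delta$ replaced by $a^4\Delta$. In this form they involve the initial data only.

(ii) Let the potential $V(\varphi,\eta)$ be arbitrary, and compute $\epsilon$ and $C$ with $\nu=g\max_\mathbf{x}|\varphi'|$. Then
\begin{equation}\label{anyV}
W\leq e^{\epsilon^2/2}W_i,\qquad \int_{\eta_i}^{\eta_f}\sigma_i\av{|\mathbf{E}\cdot\mathbf{B}|}^2\dd\eta\leq C^2W_i^2 .
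\end{equation}
\end{theorem}

Part (ii) is the direct analogue of Berger's inequality. It covers a temperature dependent cosine potential and domain walls.

Now we evaluate the bounds for the epoch and the field strength of Ref.~\cite{DS}. At $T_i=100\,$MeV, with $g_*=10.75$ and $\sigma=100T$, one has $H_i=4.5\times10^{-21}\,$GeV, $\sigma_i=10\,$GeV and the radiation density $\rho_\mathrm{rad}=3.5\times10^{-4}\,\text{GeV}^4$. We take $W_i=10^{-11}\,\text{GeV}^4$, which allows for $B=1.6\times10^{14}\,$G and an equal kinetic energy. The observed CDM corresponds to $mN_i=2.1\times10^{-12}\,\text{GeV}^4$.

We let the free axion field have overdensities of a hundred, that is, $K=10$ and $(\partial_t\varphi_\mathrm{free})^2\leq2K^2mN_i/a^3$. Then Eq.~\eqref{eps} gives
\begin{equation}
\epsilon\leq Kg\sqrt{\frac{2mN_i\ln a(\eta_f)}{\sigma_iH_i}}+\frac32g\psi_*\sqrt{\frac{H_i}{\sigma_i}} .
\end{equation}
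We put $g\psi_*=\alpha_\mathrm{em}$ and $B_*^2/2=\rho_\mathrm{rad}$, and follow the system down to $T=1\,$MeV. Table~\ref{tab} lists the bounds for the QCD axion with $f_a=10^{12}\,$GeV and for an axionlike particle with a coupling near the helioscope limit~\cite{CAST}.

\begin{table}[h]
\caption{Upper bounds between $T=100\,$MeV and $T=1\,$MeV for any PMF spectrum, helicity and plasma flow. They do not depend on the axion mass.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lccc}
Quantity & Equation & $g=1.2\times10^{-15}\,\text{GeV}^{-1}$ & $g=6\times10^{-11}\,\text{GeV}^{-1}$\\
\hline
$\epsilon$ & \eqref{eps} & $3\times10^{-10}$ & $2\times10^{-5}$\\
$\beta$ & & $3\times10^{-14}$ & $6\times10^{-5}$\\
$1-N/N_i$ & \eqref{surv} & $4\times10^{-10}$ & $2\times10^{-5}$\\
$|N/N_i-1|$ & \eqref{twosided} & $4\times10^{-10}$ & $2\times10^{-4}$\\
$W/W_i-1$ & \eqref{twosided} & $10^{-19}$ & $2\times10^{-8}$\\
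$H_i|h-h(\eta_i)|/2W_i$ & \eqref{hel} & $3\times10^{-8}$ & $3\times10^{-8}$
\end{tabular}
\end{ruledtabular}
\end{table}

On small scales a PMF could have been much stronger. Even for $W_i=0.1\rho_\mathrm{rad}$, the abundance of the QCD axion changes by less than $0.2\%$ during this epoch.

At earlier times the effect can be large. Write $W_i=b\rho_\mathrm{rad}=3bM_\mathrm{P}^2H_i^2$, where $M_\mathrm{P}$ is the reduced Planck mass. For $g=\alpha_\mathrm{em}/2\pi f_a$, $\sigma=100T$ and $g_*=106.75$, Theorem~\ref{T3} limits the shift of the misalignment angle to
\begin{equation}\label{theta}
\frac{|\av{\psi}|}{f_a}\leq3Cb\,\frac{gM_\mathrm{P}^2}{f_a}\sqrt{\frac{H_i}{\sigma_i}}
\simeq25\,Cb\left(\frac{10^{12}\,\text{GeV}}{f_a}\right)^2\left(\frac{T_i}{100\,\text{GeV}}\right)^{1/2}.
\end{equation}

\section{Discussion\label{sec:disc}}

We have shown that the independence of axions and PMFs found numerically in Ref.~\cite{DS} does not rely on the zero mode approximation, on a plasma at rest, or on a particular spectrum. It has a thermodynamic origin. The source $\mathbf{E}\cdot\mathbf{B}$ needs an electric field along $\mathbf{B}$, this field produces entropy, and the available free energy is finite. Turbulence can redistribute the dissipation in space and time, but it cannot increase this supply. Individual turbulent trajectories at $g=0$ and $g\neq0$ may still diverge, so our statements on the PMF concern its energy and helicity.

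The bounds also give necessary conditions for scenarios in which the PMF matters. In the helical misalignment mechanism~\cite{CD}, the field gives the axion a velocity which delays the oscillations. As an estimate, we neglect the potential until $m(T)=3H$ and require $|\dd\av{\varphi}/\dd t|>2mf_a$ at that time. For the parameters of Ref.~\cite{CD}, $f_a=10^{10}\,$GeV, $g=10^{-12}\,\text{GeV}^{-1}$ and $\sigma=70T$, this happens at $T\simeq2\,$GeV. The second bound in Eq.~\eqref{shift} then requires $b\gtrsim10^{-5}$, where $b$ includes the free energy of any chiral imbalance. This condition is independent of the spectrum and of the time at which the field was generated. Similarly, Eq.~\eqref{anyV} limits the source which biases the domain walls in Ref.~\cite{HZB}, and it can be used directly at the physical conductivity.

Several restrictions remain. Theorems~\ref{T1} and~\ref{T2} assume a harmonic potential with a constant mass, as do Refs.~\cite{DS,D22}. For a general potential we bound the source, but not the nonlinear response of the axion to it. The near optimality is established for $m\ll H_i$, and a stronger bound may exist for $m\gg H_i$. We neglect metric perturbations, changes of $g_*$ and the thermal production of axions, and we do not address the global existence of smooth solutions. Finally, the Ohm law with $\sigma\propto T$ requires relativistic charge carriers and frequencies below their collision rate. It does not describe the resonant conversion after the $e^+e^-$ annihilation, or the plasma after the recombination, which was studied in Ref.~\cite{SMS}.

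\appendix

\section{Free energy balance of the plasma\label{app:W}}

Since $\mathbf{E}\cdot(\nabla\varphi\times\mathbf{E})=0$, Eq.~\eqref{Max} gives
\begin{equation}\label{Poynt}
\tfrac12\av{\mathbf{E}^2+\mathbf{B}^2}'=-\av{\mathbf{E}\cdot\mathbf{J}}-g\av{\varphi'P}.
\end{equation}
If the displacement current is neglected, the same relation holds without $\mathbf{E}^2$, and this term is omitted from $W$ below. Let $\mathbf{v}$ be the plasma velocity and $\mathbf{X}=\mathbf{E}+\mathbf{v}\times\mathbf{B}$. Then $\mathbf{X}\cdot\mathbf{B}=P$, so that $\mathbf{X}^2\geq E_\parallel^2$.

\emph{Relativistic plasma.} In comoving variables, a radiation fluid obeys the flat space equations~\cite{BEO}
\begin{equation}
\partial_\alpha T^{\alpha\beta}=F^{\beta\alpha}J_\alpha,\qquad
T^{\alpha\beta}=p\,(4u^\alpha u^\beta-\eta^{\alpha\beta}),\qquad
J^\alpha=qu^\alpha+\sigma_i\tau e^\alpha .
\end{equation}
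Here $u^\alpha=\gamma(1,\mathbf{v})$, $e^\alpha=F^{\alpha\beta}u_\beta$, $q$ is the charge density, and $\tau=T/\bar T$ is the ratio of the local comoving temperature to its constant background value. The pressure is $p=\bar p\tau^4$ and the entropy density is $s=4\bar p\tau^3/\bar T$. The factor $\tau$ in the Ohm law accounts for the local heating.

Contracting the first equation with $u_\beta$ gives $T\partial_\alpha(su^\alpha)=-\sigma_i\tau e^\alpha e_\alpha$. The local temperature cancels, and
\begin{equation}\label{entropy}
\bar T\partial_\alpha(su^\alpha)=\sigma_i\gamma^2\left[\mathbf{X}^2-(\mathbf{v}\cdot\mathbf{X})^2\right]\geq\sigma_i\mathbf{X}^2\geq\sigma_iE_\parallel^2 .
\end{equation}
We define
\begin{equation}
W=\tfrac12\av{\mathbf{E}^2+\mathbf{B}^2}+\av{T^{00}-\bar Ts\gamma+\bar p}.
\end{equation}
The second term is nonnegative. Indeed, $4\gamma^2-1\geq3\gamma^{4/3}$, so that, with $x=\tau\gamma^{1/3}$,
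\begin{equation}
\frac{T^{00}-\bar Ts\gamma+\bar p}{\bar p}=(4\gamma^2-1)\tau^4-4\gamma\tau^3+1\geq3x^4-4x^3+1=(x-1)^2(3x^2+2x+1).
\end{equation}
Equations~\eqref{Poynt} and~\eqref{entropy}, together with $\av{T^{00}}'=\av{\mathbf{E}\cdot\mathbf{J}}$, yield Eq.~\eqref{balance}.

\emph{Incompressible plasma.} Consider a nonrelativistic flow with the constant enthalpy density $4\bar p$, driven by the force $q\mathbf{E}+\mathbf{J}\times\mathbf{B}$ and damped by any viscosity or drag. For $W=\av{\mathbf{E}^2+\mathbf{B}^2+4\bar p\mathbf{v}^2}/2$, adding the work of this force to Eq.~\eqref{Poynt} gives
\begin{equation}
W'\leq-\av{\mathbf{X}\cdot(\mathbf{J}-q\mathbf{v})}-g\av{\varphi'P}.
\end{equation}
The Ohm law $\mathbf{J}-q\mathbf{v}=\sigma_i\mathbf{X}$ leads to Eq.~\eqref{balance}. The same is true if $\mathbf{v}=0$ is imposed, as in Ref.~\cite{DS}. A Hall current along $\mathbf{B}\times\mathbf{X}$ does not contribute, and the transverse conductivity can have any nonnegative value.

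Suppose that there is also a chiral magnetic current $\kappa\mu_5\mathbf{B}$, where $\kappa=2\alpha_\mathrm{em}/\pi$. The anomaly equation is $\chi_5(\partial_\eta+\mathbf{v}\cdot\nabla+\Gamma_5)\mu_5=\kappa P$, with a constant susceptibility $\chi_5>0$ and a flip rate $\Gamma_5\geq0$. After $\chi_5\av{\mu_5^2}/2$ is added to $W$, the terms $\kappa\av{\mu_5P}$ cancel, and Eq.~\eqref{balance} holds again.

\section{Properties of the mode functions\label{app:R}}

Equation~\eqref{modes} is an integral representation of the classical Nicholson type~\cite{Watson}. We verify it directly. Put $\omega^2=k^2+\mu^2\eta^2$, and denote its integrand by $F(z,\eta)$. Differentiation gives
\begin{equation}
\left[\partial_\eta^3+4\omega^2\partial_\eta+2(\omega^2)'\right]F
=8\mu^2\eta\left[\frac{1+3z^2}{2}-\frac{k^2z}{\mu}-\mu\eta^2(z+z^3)\right]F
=8\mu^2\eta\,\partial_z\left[(z+z^3)F\right].
\end{equation}
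The boundary terms vanish, so that $R_k'''+4\omega^2R_k'+2(\omega^2)'R_k=0$. Therefore $\frac12R_kR_k''-\frac14R_k'^2+\omega^2R_k^2$ is constant. Rescaling $z\to z/\mu\eta^2$, one finds $\mu\eta R_k\to1$ and $R_k',R_k''\to0$ as $\eta\to\infty$. Hence the constant equals one. For $r_k=\sqrt{R_k}$, this is the Ermakov equation
\begin{equation}\label{Erm}
r_k''+\omega^2r_k=r_k^{-3}.
\end{equation}
It follows that $f_k''+\omega^2f_k=0$ and $\mathrm{i}(f_k^*f_k'-f_k^{*\prime}f_k)=1$. We need three more facts.

(a) One has $R_k\leq R$ and $R'<0$. This is evident from Eq.~\eqref{modes}.

(b) The function $\eta R$ is increasing, concave and not greater than $1/\mu$. To see this, substitute $z=x^2$ at $k=0$ and integrate by parts,
\begin{equation}
\mu\eta R=\int_0^\infty\mathrm{erf}(\sqrt{\mu}\,\eta x)\frac{2x^3\,\dd x}{(1+x^4)^{3/2}} .
\end{equation}
The weight is positive with unit integral, and the error function is increasing, concave and below one on the positive axis. In particular, $0<-R'/R\leq1/\eta$ and $R\geq R(\eta_i)/a$. Using (a) and (b) in Eq.~\eqref{Y}, we get
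\begin{equation}\label{Ybounds}
Y^2(\eta_i)\leq\frac{1}{4m\sigma_iH_i},\qquad Y^2(\eta_i)\leq\frac{R(\eta_i)}{2\sigma_iH_i}.
\end{equation}

(c) The ratio $Y/R$ is nonincreasing. By (b), $(\eta^2R')'=\eta(\eta R)''\leq0$, so that $\eta^2|R'|$ is nondecreasing. Thus
\begin{equation}
L(\eta)\equiv\int_\eta^\infty\frac{R}{\tilde\eta^2}\dd\tilde\eta
\leq\frac{1}{\eta^2|R'(\eta)|}\int_\eta^\infty R|R'|\dd\tilde\eta=\frac{R^2}{2\eta^2|R'|}.
\end{equation}
Consequently, $(L/R^2)'=-1/(\eta^2R)+2L|R'|/R^3\leq0$. Since $Y^2\propto L$, the claim follows.

\section{Derivation of the bounds\label{app:proof}}

\subsection{Cancellation of the backreaction}

By the Cauchy-Schwarz inequality and Eq.~\eqref{balance},
\begin{equation}\label{S}
\av{|P|}\leq S\equiv\sqrt{2WD/\sigma_i}.
\end{equation}
The field $\xi=a\psi$ has zero initial data and obeys $\xi''-\nabla^2\xi+\mu^2\eta^2\xi=gP/a$. With $r=\sqrt R$, we define
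\begin{equation}
\Pi=r\xi'-r'\xi,\qquad I=\tfrac12\av{\Pi^2+\xi^2/r^2+r^2(\nabla\xi)^2}.
\end{equation}
Equation~\eqref{Erm} at $k=0$ gives $\Pi'=r\nabla^2\xi-\xi/r^3+grP/a$, and one has $(\xi/r)'=\Pi/r^2$. After an integration by parts in space,
\begin{equation}\label{Iprime}
I'=R'\av{(\nabla\xi)^2}+\frac{gr}{a}\av{\Pi P}\leq\frac{gr}{a}\av{\Pi P}.
\end{equation}
The definition of $\Pi$ can be rewritten as
\begin{equation}\label{split}
\varphi'=\frac{\Pi}{ra}+\zeta,\qquad
\zeta=\varphi_\mathrm{free}'-\left(\frac1\eta-\frac{R'}{2R}\right)\psi ,
\end{equation}
where $g|\zeta|\leq\nu$ by property (b). We insert Eq.~\eqref{split} into Eq.~\eqref{balance}, multiply by $R$, and add Eq.~\eqref{Iprime}. The terms with $\av{\Pi P}$ cancel. Hence $U=RW+I$ obeys
\begin{equation}\label{U}
U\geq RW,\qquad U(\eta_i)=R(\eta_i)W_i,\qquad U'\leq R'W-RD+R\nu S .
\end{equation}

\subsection{Weighted inequality}

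In this step we use only Eq.~\eqref{U} and the fact that $R$ is positive and nonincreasing. Call a weight $y(\eta)\geq0$ admissible if $w=y/R$ is nonincreasing. Then $y'\leq0$ as well. Put $\lambda=\epsilon/(1+\epsilon)$ and
\begin{equation}
\Xi(\eta)=\exp\left(-\int_{\eta_i}^\eta\frac{\nu^2\,\dd\tilde\eta}{2\lambda\sigma_i}\right)\geq e^{-(\epsilon+\epsilon^2)/2},
\end{equation}
with $\Xi=1$ if $\epsilon=0$. One has $\nu S\leq\lambda D+\nu^2W/(2\lambda\sigma_i)$. Since $(\Xi w)'\leq0$, one also has $(\Xi w)'U\leq(\Xi w)'RW$. Therefore
\begin{equation}
(\Xi wU)'\leq\Xi\left[y'W-(1-\lambda)yD\right].
\end{equation}
Integrating up to any $\eta_1\leq\eta_f$, and using $1-\lambda=1/(1+\epsilon)$, we obtain
\begin{equation}\label{master}
y(\eta_1)W(\eta_1)+\int_{\eta_i}^{\eta_1}\left(|y'|W+yD\right)\dd\eta\leq Cy(\eta_i)W_i .
\end{equation}
The integrand is at least $2\sqrt{y|y'|WD}$, so that
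\begin{equation}\label{master2}
\int_{\eta_i}^{\eta_1}\sqrt{\sigma_i|(y^2)'|}\,S\,\dd\eta\leq Cy(\eta_i)W_i .
\end{equation}

\subsection{Proofs of the theorems}

\emph{Theorem~\ref{T1}.} Put $G=\sqrt{R/2}/a$, so that $\sigma_i|(Y^2)'|=G^2$. The weight $Y$ is admissible by property (c). Thus Eq.~\eqref{master2} gives
\begin{equation}\label{GS}
g\int_{\eta_i}^{\eta_1}GS\,\dd\eta\leq\Delta .
\end{equation}
Equations~\eqref{chi} and~\eqref{N} imply $c_\mathbf{k}'=\mathrm{i}gf_k^*P_\mathbf{k}/a$. Since $R_k\leq R$ and $|P_\mathbf{k}|\leq S$, one has $|c_\mathbf{k}'|\leq gGS$. With Eq.~\eqref{Ybounds}, this proves Eq.~\eqref{main}.

Next, $N-N_i-N_\psi=2\,\mathrm{Re}\sum_\mathbf{k}c_\mathbf{k}^*(\eta_i)\delta c_\mathbf{k}$, and Eq.~\eqref{K} gives
\begin{equation}
\Big|\sum_\mathbf{k}c_\mathbf{k}^*(\eta_i)c_\mathbf{k}'\Big|=\frac{g}{a}|\av{Z^*P}|\leq K\sqrt{N_i}\,gGS .
\end{equation}
Integration yields Eq.~\eqref{surv}.

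Equation~\eqref{Wmean} is Eq.~\eqref{master} with $y=R$. For the helicity, take $y=\sqrt{\eta_1-\eta}/\eta$. This weight is admissible because $\eta R$ increases, and $|(y^2)'|\geq1/\eta_1^2$. Hence $\int_{\eta_i}^{\eta_1}S\,\dd\eta\leq Ca(\eta_1)W_i\sqrt{(\eta_1-\eta_i)/\sigma_i}$. Equation~\eqref{hel} follows from $|h'|\leq2S$.

\emph{Theorem~\ref{T2}.} Now $\av{P^2}\leq B_*^2D/\sigma_i$. Define $Q=g\int_{\eta_i}^{\eta_f}G\av{P^2}^{1/2}\dd\eta$. The Cauchy-Schwarz inequality, the identity $G^2/(\sigma_iY)=-2Y'$, and Eq.~\eqref{master} with $y=Y$ give
\begin{equation}\label{Q}
Q^2\leq g^2B_*^2\int\frac{G^2\,\dd\eta}{\sigma_iY}\int YD\,\dd\eta\leq2Cg^2B_*^2Y^2(\eta_i)W_i .
\end{equation}
By the Parseval identity, $(\sum_\mathbf{k}|c_\mathbf{k}'|^2)^{1/2}\leq gG\av{P^2}^{1/2}$. Thus $N_\psi\leq Q^2\leq C\beta W_i/2m$. Together with Eq.~\eqref{surv}, this proves the first bound.

Equation~\eqref{Iprime} gives $I'\leq2gG\sqrt{I\av{P^2}}$. Hence $I\leq Q^2\leq C\beta R(\eta_i)W_i$, where we used the second estimate in Eq.~\eqref{Ybounds}. From Eqs.~\eqref{balance} and~\eqref{split}, after maximizing over $D$,
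\begin{equation}
W'\leq\left(\nu\sqrt{2W}+\frac{gB_*\sqrt{2I}}{ra}\right)\sqrt{\frac{D}{\sigma_i}}-D
\leq\frac{\nu^2W}{\sigma_i}+\frac{g^2B_*^2I}{\sigma_iRa^2}
\leq\frac{\nu^2W}{\sigma_i}+\frac{C\beta^2W_i}{\eta}.
\end{equation}
The last step uses $R\geq R(\eta_i)/a$. The Gronwall inequality gives the second bound.

\emph{Theorem~\ref{T3}.} For $m=0$, take $R=r=1$ and $I=\av{\xi'^2+(\nabla\xi)^2}/2$. Equations~\eqref{Iprime}--\eqref{U} remain valid, and every nonincreasing weight is admissible. The average of Eq.~\eqref{KG} integrates to
\begin{equation}\label{mean}
a^2\av{\psi'}\big|_{\eta_1}=g\int_{\eta_i}^{\eta_1}\av{P}\dd\eta,\qquad
\av{\psi}\big|_{\eta_1}=\frac{g}{H_i}\int_{\eta_i}^{\eta_1}\left(1-\frac{\eta}{\eta_1}\right)\frac{\av{P}}{a}\dd\eta .
\end{equation}
Equation~\eqref{master2} with $y^2=1/\eta$ gives $\int S\,\dd\eta/a\leq CW_i/\sqrt{\sigma_iH_i}$. With $y^2=\eta_1-\eta$, it gives $\int S\,\dd\eta\leq CW_i\sqrt{\eta_1/\sigma_i}$. Since $\eta=1/(aH)$ and $\sigma_i=a\sigma$, we obtain Eq.~\eqref{shift}.

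For the zero mode starting from rest, $U=W+a^2\varphi'^2/2$ obeys $U'\leq-D-aa'\varphi'^2$. This implies Eq.~\eqref{U} with $R=1$ and $\nu=0$, so that $C=1$.

\emph{Theorem~\ref{T4}.} (i) The energy density $\rho_\psi=\av{\psi'^2+(\nabla\psi)^2+a^2m^2\psi^2}/2a^2$ obeys
\begin{equation}
\rho_\psi'=-\frac{a'}{a^3}\av{3\psi'^2+(\nabla\psi)^2}+\frac{g}{a^4}\av{\psi'P}.
\end{equation}
Thus $U=W/a^4+\rho_\psi$ satisfies Eq.~\eqref{U} with $R$ replaced by $a^{-4}$ and $\nu=g\max_\mathbf{x}|\varphi_\mathrm{free}'|$. The weight $y=Y/a^4$ is then admissible, and $\sigma_i|(y^2)'|\geq G^2/a^8(\eta_1)$. We recover Eq.~\eqref{GS} with $a^4(\eta_1)\Delta$ on the right, and the rest of the proof is unchanged.

(ii) Equation~\eqref{balance} does not involve the potential. It gives $W'\leq\nu S-D\leq\nu^2W/2\sigma_i$, which proves the first bound. It also gives Eq.~\eqref{U} with $U=W$ and $R=1$. The second bound follows from Eq.~\eqref{master2} with $y^2=\int_\eta^{\eta_f}\sigma_iS^2\dd\tilde\eta$.

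\section{Solutions that nearly saturate the bounds\label{app:opt}}

Take the relativistic plasma of Appendix~\ref{app:W} at rest, a homogeneous axion with $\varphi_\mathrm{free}=0$, and
\begin{equation}
\mathbf{B}=B(\eta)\mathbf{n},\qquad\mathbf{E}=E(\eta)\mathbf{n},\qquad\mathbf{n}=(\sin kx_3,\cos kx_3,0),
\end{equation}
in a box whose side is a multiple of $2\pi/k$. One has $\nabla\times\mathbf{n}=k\mathbf{n}$ and $|\mathbf{n}|=1$. The charge and the Lorentz force vanish, and the heating is uniform. The full system therefore reduces exactly to
\begin{equation}\label{ODE}
B'=-kE,\quad E'=(k-g\varphi')B-\sigma_i\tau E,\quad 3\bar p(\tau^4)'=\sigma_i\tau E^2,\quad
\varphi''+\frac2\eta\varphi'+m^2a^2\varphi=\frac{gEB}{a^2}.
\end{equation}
We choose $k^2=\Gamma(\sigma_i-\Gamma)$ with $\Gamma=H_i/8$, and the initial data $E=\Gamma B/k$ and $\tau=1$.

Rescale $E$ and $B$ by $\sqrt{W_i}$, and $\varphi$ by $gW_i$. Then $W_i$ enters Eq.~\eqref{ODE} as a regular parameter. As $W_i\to0$, the solution converges on any fixed finite interval to that with $\tau=1$ and without the term $g\varphi'B$. At the same time $\psi_*\to0$ and $C\to1$. In the limit, $E$ and $B$ are proportional to $e^{-\Gamma(\eta-\eta_i)}$, and
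\begin{equation}
\frac{P}{W_i}=\frac{2k}{\sigma_i}e^{-2\Gamma(\eta-\eta_i)}
=\sqrt{\frac{H_i}{2\sigma_i}\left(1-\frac{H_i}{8\sigma_i}\right)}\;e^{-(a-1)/4}.
\end{equation}
For $m=0$, we insert this into Eq.~\eqref{mean} and divide by the first bound in Eq.~\eqref{shift}. As $\eta_1\to\infty$ and $H_i/\sigma_i\to0$, the ratio tends to
\begin{equation}
\frac{1}{\sqrt2}\int_1^\infty e^{-(a-1)/4}\frac{\dd a}{a}=\frac{e^{1/4}E_1(1/4)}{\sqrt2}.
\end{equation}
Since $E_1(1/4)=1.0442\ldots$, this is Eq.~\eqref{sharp}.

For $m\to0$, Eq.~\eqref{modes} shows that $R(0)\propto\mu^{-1/2}\to\infty$ and $R(\eta)/R(0)\to1$. Hence $f_0/\sqrt{R(0)/2}\to1$ uniformly on finite intervals. By dominated convergence, $Y^2(\eta_i)/R(0)\to1/(2\sigma_iH_i)$. Thus $|\delta c_0|/\Delta\to\sqrt{\sigma_iH_i}\int_{\eta_i}^{\eta_1}P\,\dd\eta/(aW_i)$, which has the same limit.

\end{document}
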